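\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\def\bR{{\mathbb R}} \def\bC{{\mathbb C}} \def\bH{{\mathbb H}} \def\bZ{{\mathbb Z}}
\def\sH{{\mathsf H}} \def\sK{{\mathsf K}} \def\sF{{\mathsf F}}
\def\gA{{\mathfrak A}} \def\gB{{\mathfrak B}} \def\gC{{\mathfrak C}} \def\gD{{\mathfrak D}}
\def\gM{{\mathfrak M}} \def\gR{{\mathfrak R}} \def\gZ{{\mathfrak Z}}
\def\cP{{\mathcal P}} \def\cO{{\mathcal O}} \def\cE{{\mathcal E}}
\def\Hcl{\sH_{\rm cl}} \def\Areg{\gA_{\rm reg}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\noindent{\large\bf Quantum theory in real Hilbert space: Exact conditions for the emergence of the complex structure, from elementary particles to local fields}

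\bigskip
\noindent{\small Claude. Autonomous unpublished manuscript}

\bigskip
\noindent{\small {\bf Abstract}.
Quantum theory can be written in real, complex or quaternionic Hilbert spaces, and one would like a physical principle that selects the complex ones. Moretti and Oppio found one for elementary systems: an irreducible, locally faithful representation of the Poincar\'e group in a real Hilbert space, with squared mass $M^2\geq0$, determines a complex structure commuting with the observables that the representation generates.
In the first part of this paper we drop irreducibility, faithfulness and the sign condition. For an arbitrary representation we prove that the center of the generated von Neumann algebra contains a complex structure if and only if $M^2\geq 0$ and no nonzero vector is translation invariant. The remaining irreducible systems are real for integer spin and quaternionic for half-integer spin.
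In the second part the observables are no longer generated by the symmetry group. We consider local nets of real von Neumann algebras whose commutators do not die out at spacelike infinity, assuming neither a vacuum nor irreducibility nor Lorentz covariance. If the spectrum of $M^2$ misses a single non-positive number, a central complex structure exists. If $M^2$ is bounded below, exactly one complex structure turns the theory into a standard one with positive energy. For an irreducible Poincar\'e covariant net, a gap anywhere in the spectrum of $M^2$ already gives this conclusion. Examples show that neither the spectral hypotheses nor the one at infinity can be dropped.}

\tableofcontents

\section{Introduction}

\subsection{The choice of the scalars and complex structures}
Sol\`er's theorem \cite{So} represents the elementary propositions of a quantum system by the closed subspaces of a Hilbert space over $\bR$, $\bC$ or $\bH$. It does not choose among the three. A theory written in a real Hilbert space $\sH$ is in fact a complex theory if its observables and its dynamics commute with a {\bf complex structure}, that is, an operator $J$ with $J^*=-J$ and $J^2=-I$. Letting $i$ act as $J$ then turns $\sH$ into a complex Hilbert space $\sH_J$, with the same norm, on which the whole theory lives.

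The strongest form of this statement places $J$ in the {\em center} of the von Neumann algebra of the theory, so that $J$ is built out of the operators already present. A central $J$ also settles the quaternionic case. A quaternionic Hilbert space $\sK$ is a real one under the real part of its scalar product, and a $J$ in the von Neumann algebra generated by quaternionic-linear operators is quaternionic linear. The theory then restricts to the complex Hilbert space $\sK^+:=\{\psi\:|\:J\psi=\psi i\}$, and it is recovered from this restriction because $\sK=\sK^+\oplus\sK^+j$.

\subsection{Earlier work}
St\"uckelberg \cite{St} argued for the existence of $J$ from the uncertainty principle. Moretti and Oppio \cite[Theorems 4.3 and 5.11]{MO1} derived it rigorously from Poincar\'e symmetry, under these hypotheses:

(1) the system is elementary, that is, irreducible and with a locally faithful action of the group;

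(2) the squared-mass operator $M^2$ is non-negative;

(3) the observables are generated by the representation of the group.

\noindent Their $J$ is the polar factor of the generator of time translations. As they report, another proof is sketched in \cite{NO}. The quaternionic analogue is due to Moretti and Oppio \cite{MO2} and to Gantner \cite{Ga}, who conjectured that every quaternionic system reduces to a complex one. Pedro \cite{Pe} had earlier constructed the real irreducible representations with discrete spin or helicity.

These results leave aside spacelike momenta. They also leave aside quantum field theory, where (1) and (3) both fail. In the recent real formulation of field theory by Aref'eva and Volovich \cite{AV}, the operator $J$ is put in from the start.

\subsection{Main results and structure of this work}
Section \ref{secgroup} removes (1) and (2). Theorem \ref{main1} applies to every strongly continuous representation and identifies the largest subspace on which a central complex structure exists. It also finds the type of every irreducible representation. In particular, for elementary systems the condition $M^2\geq0$ of \cite{MO1,MO2} is necessary as well as sufficient. Real and quaternionic elementary systems do exist, and they are exactly the tachyonic ones (Corollary \ref{corRES}).

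Section \ref{seclocal} replaces (3) by locality. Here the polar factor of the time generator is no longer enough: it vanishes on vacuum vectors, and it need not commute with local observables. Theorem \ref{main2} nevertheless produces a central complex structure, under spectral conditions weaker than $M^2\geq0$, and derives positivity of the energy. Its other hypothesis is that the local algebras do not become commutative at spacelike infinity. This is automatic for an irreducible non-commutative theory with a vacuum. It cannot be omitted in general, as a single Majorana particle shows.

Several ingredients are classical. Section \ref{secgroup} rests on Mackey's imprimitivity theorem and Gelfand's double coset argument. For irreducible representations with zero momentum, the type is a special case of results of Adams \cite{Ad}. Section \ref{seclocal} adapts the additivity of the energy-momentum spectrum, well known for clustering vacuum theories \cite[Sect.\ II.5.4]{Ha}, by means of observables at infinity \cite{LR} and Arveson's spectral subspaces \cite{Ar}. Lemma \ref{lemcone} is in the line of theorems of Kadison \cite{Ka} and Borchers \cite{Bo} on the shape of the spectrum, and we prove it directly.

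Section \ref{secprel} fixes the notation, Section \ref{secconcl} says what remains open, and two technical proofs are collected in the appendix.

\section{Complexification and the energy-momentum spectrum}\label{secprel}

\subsection{Real operators and complex structures}
Hilbert spaces are separable, scalar products are linear in the second entry, and projectors are orthogonal. The word {\em unitary} is used in real spaces too.

Let $\sH$ be a real Hilbert space, $\sH_\bC=\sH+i\sH$ its complexification, $C$ the natural conjugation, and $\gamma(X):=CXC$. We identify the operators on $\sH$ with the operators on $\sH_\bC$ fixed by $\gamma$, and call them {\bf real}. If $X_1,X_2$ are real, then $X_1+iX_2$ commutes with a real operator exactly when $X_1$ and $X_2$ do. So if $\gR$ is a von Neumann algebra on $\sH$ with center $\gZ_\gR$, then $\gR+i\gR$ is a von Neumann algebra on $\sH_\bC$ with commutant $\gR'+i\gR'$ and center $\gZ_\gR+i\gZ_\gR$.

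\begin{lemma}\label{lemJ}
The formula $J=i(P-\gamma(P))$ is a bijection between the projectors $P$ on $\sH_\bC$ with $P+\gamma(P)=I$ and the complex structures $J$ on $\sH$. The map $\psi\mapsto\sqrt2P\psi$ is unitary from $\sH_J$ onto $P\sH_\bC$ and intertwines every real operator commuting with $J$.
\end{lemma}
\begin{proof}
The inverse formula is $P=\frac12(I-iJ)$. It gives $PJ=iP$ and $\|P\psi\|^2=\frac12\|\psi\|^2$ for $\psi\in\sH$. Finally $P(\phi+C\phi)=\phi$ for $\phi\in P\sH_\bC$.
\end{proof}

\begin{theorem}[{\cite[Theorem 5.3]{MO1}}]\label{three}
An irreducible von Neumann algebra $\gR$ on a real Hilbert space $\sH$ is of exactly one of the following types.

(i) {\bf Real-real}: $\gR'=\gZ_\gR=\bR I$ and $\gR=\gB(\sH)$.

(ii) {\bf Real-complex}: $\gR'=\gZ_\gR=\bR I+\bR J$ for a complex structure $J$, and $\gR=\gB(\sH_J)$.

(iii) {\bf Real-quaternionic}: $\gR'\cong\bH$ is generated by two anticommuting complex structures $J,K$, $\gZ_\gR=\bR I$, and $\gR=\gB(\sH_{J,K})$, where $\sH_{J,K}$ is the quaternionic Hilbert space defined by $J$ and $K$.
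\end{theorem}

\subsection{Translations in a real Hilbert space}
We write $p\cdot x=p_0x_0-{\bf p}\cdot{\bf x}$ and denote by $V_\pm$ the {\em closed} forward and backward light cones. A strongly continuous unitary representation of $\bR^4$ on $\sH$ has a spectral measure $E$ on $\sH_\bC$:
$$U(x)=\int e^{ip\cdot x}dE(p)\:,\qquad \gamma(E(\Delta))=E(-\Delta)\:.$$
The support of $E$ is the {\bf energy-momentum spectrum} $S$. The operators
$$\tilde P_0:=i\int p_0\,dE(p)\:,\qquad M^2:=\int p\cdot p\;dE(p)$$
are real. The first generates the time translations. The second is the closure of the squared-mass operator of \cite{MO1}, and its spectrum $\sigma(M^2)$ is the closure of $\{p\cdot p\:|\:p\in S\}$.

We say that a complex structure $J$ has {\bf positive energy} if it commutes with the translations and their spectrum in $\sH_J$ lies in $V_+$. For the projector $P$ of Lemma \ref{lemJ}, the last condition reads $P\leq E(V_+)$.

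The Poincar\'e group is $\cP:=SL(2,\bC)\ltimes\bR^4$. The element $-1\in SL(2,\bC)$ is central in $\cP$. A representation $U$ has {\bf integer} or {\bf half-integer spin} if $U_{-1}=I$ or $U_{-1}=-I$, respectively.

\section{Arbitrary representations of the Poincar\'e group: Complex, real and quaternionic systems}\label{secgroup}

\subsection{Exact range of the complex structure}
Let $\gR_U$ be the von Neumann algebra generated by a representation $U$, and $\gZ_U$ its center.

\begin{theorem}\label{main1}
Let $U$ be a strongly continuous unitary representation of $\cP$ on a real Hilbert space $\sH$. Define
$$E_\pm:=E(V_\pm\setminus\{0\})\:,\qquad \Pi:=E_++E_-\:,\qquad J_U:=i(E_+-E_-)\:.$$
The following statements hold.

\noindent{\bf (a)} $\Pi,J_U\in\gZ_U$. The operator $J_U$ restricts to a complex structure on $\Pi\sH$, and $\tilde P_0\Pi=J_U|\tilde P_0|$.

\noindent{\bf (b)} $X(I-\Pi)$ is selfadjoint for every $X\in\gZ_U$.

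\noindent{\bf (c)} $\gZ_U$ contains a complex structure on $\sH$ if and only if $\Pi=I$, that is, if and only if $M^2\geq0$ and no nonzero vector is translation invariant. In this case $J_U$ is the only complex structure with positive energy.

\noindent{\bf (d)} If $U$ is irreducible, exactly one of three cases occurs.

(i) $\Pi=0$, the spin is integer, and $\gR_U=\gB(\sH)$. No complex structure commutes with $U$.

(ii) $\Pi=I$ and $\gR_U=\gB(\sH_{J_U})$. The only complex structures commuting with $U$ are $\pm J_U$.

(iii) $\Pi=0$, the spin is half-integer, and $\gR_U$ is of real-quaternionic type. The complex structures commuting with $U$ form a $2$-sphere, and none lies in $\gR_U$.

\noindent{\bf (e)} For every $\kappa>0$, both (i) and (iii) occur for locally faithful representations with $M^2=-\kappa^2I$.
\end{theorem}

\noindent The main step is the following fact about {\em complex} representations.

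\begin{proposition}\label{propT}
Let $\rho$ be a strongly continuous unitary representation of $\cP$ on a complex Hilbert space, not necessarily irreducible. Suppose that its spectral measure vanishes on $(V_+\cup V_-)\setminus\{0\}$. Then there is an antiunitary operator $T$ commuting with $\rho$ such that $T^2=\rho(-1)$.
\end{proposition}

\noindent It is proved in Appendix \ref{app}.

\begin{proof}[Proof of Theorem \ref{main1}]
{\bf (a)} The projectors $E_\pm$ belong to the algebra generated by the translations. They commute with $U$ because $V_\pm\setminus\{0\}$ are Lorentz invariant. Since $\gamma(E_+)=E_-$, both $\Pi$ and $J_U$ are real, so they lie in $\gZ_U$. The other claims follow from the spectral calculus.

{\bf (b)} Otherwise there is a nonzero anti selfadjoint $Y\in\gZ_U$ with $Y\Pi=0$. Let $P$ be the spectral projector of $-iY$ for $(0,+\infty)$. Then $\gamma(P)$ is the one for $(-\infty,0)$. Hence $P\neq0$, $P\gamma(P)=0$, $P\Pi=0$, and $P\in\gZ_U+i\gZ_U$.

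Proposition \ref{propT} gives an antiunitary $T$ on $P\sH_\bC$ commuting with $U$. The operator $W:=CTP$ is nonzero, complex linear, and commutes with $U$. It therefore commutes with $P$, so $W=WP=PW$. But its range lies in $\gamma(P)\sH_\bC$, so $PW=0$, a contradiction.

{\bf (c)} The equivalence follows from (a) and (b), since $I-\Pi$ is the sum of $E(\{0\})$ and the spectral projector of the spacelike region. Let $\Pi=I$, and let $P$ be the projector of a complex structure with positive energy. Then $P\leq E_+$ and $I-P=\gamma(P)\leq E_-$, so $P=E_+$.

{\bf (d)} Irreducibility gives $\Pi\in\{0,I\}$ and $U_{-1}=\pm I$. If $\Pi=I$, then $J_U$ is central and Theorem \ref{three} gives (ii). If $\Pi=0$, then (b) excludes the real-complex type, and two types remain.

Suppose $\gR_U'=\bR I$. Then $U$ is irreducible on $\sH_\bC$ and commutes with $C$. By Schur's lemma the operator $T$ of Proposition \ref{propT} equals $\lambda C$ with $|\lambda|=1$. Thus $U_{-1}=T^2=I$.

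Suppose $\gR_U'\cong\bH$, with generators $J,K$. Then $U$ is irreducible on $\sH_J$, where $K$ is an antiunitary operator commuting with it. By Lemma \ref{lemJ} this representation is contained in the one on $\sH_\bC$, so Proposition \ref{propT} applies to it. Now $T=\lambda K$ with $|\lambda|=1$, and $U_{-1}=T^2=K^2=-I$.

{\bf (e)} Take an irreducible unitary representation $\pi$ of $SL(2,\bR)$. Both signs $\pi(-1)=\pm I$ occur, for instance in the discrete series. Wigner's construction, formula (\ref{induced}) below with scalar $\kappa$, gives an irreducible complex representation $\rho$ with $M^2=-\kappa^2I$ and $\rho(-1)=\pm I$ accordingly. Let $T$ be as in Proposition \ref{propT}.

If $T^2=I$, the vectors fixed by $T$ form a real representation with complexification $\rho$, and it is therefore irreducible. If $T^2=-I$, regard $\rho$ itself as a real representation. Splitting operators into linear and antilinear parts shows that its commutant is $\bC I+\bC T\cong\bH$, so it is irreducible. In both cases the kernel is discrete, because every nonzero ideal of the Lie algebra of $\cP$ contains the translations.
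\end{proof}

\begin{remark}
If $U$ is irreducible and locally faithful, then $E(\{0\})=0$, so $M^2\geq0$ means $\Pi=I$. Parts (a) and (d)(ii) then give back the real case of \cite[Theorem 4.3]{MO1}. Whenever $\Pi=I$, irreducible or not, each anti selfadjoint generator $A$ of $U$ yields a selfadjoint operator $J_UA$ affiliated with $\gR_U$, as Noether's theorem requires.
\end{remark}

\subsection{The real and the quaternionic elementary systems}
A real {\bf relativistic elementary system} (RES) \cite[Definition 5.7]{MO1} is an irreducible real von Neumann algebra $\gR$ with a continuous, irreducible, locally faithful action of $\cP$ on its projectors. One requires that the implementing unitaries and $\gZ_\gR$ generate a von Neumann algebra containing all projectors of $\gR$. The implementers can be chosen to form a locally faithful strongly continuous representation $U$ with values in $\gR$ \cite[Proposition 5.10]{MO1}.

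\begin{corollary}\label{corRES}
The real RES that are not of real-complex type are exactly the algebras $\gR_U$, with the action implemented by $U$, where $U$ is irreducible and $M^2=-\kappa^2I$ with $\kappa>0$. The type is real-real for integer spin and real-quaternionic for half-integer spin.
\end{corollary}
\begin{proof}
For such a RES we have $\gZ_\gR=\bR I$, so $\gR_U$ contains all projectors of $\gR=\gB(\sH)$ or $\gB(\sH_{J,K})$. The space is infinite dimensional, since $SL(2,\bC)$ has no nontrivial finite-dimensional continuous unitary representation.

Let $P_u$ project onto the real or quaternionic line through $u$. For orthogonal unit vectors $u,v$, the operator $\psi\mapsto u(v|\psi)$ equals $2P_uP_{u+v}P_v$. Every rank-one operator is a real multiple of a product of two such operators. Hence $\gR_U=\gR$, and Theorem \ref{main1}(d) gives $\Pi=0$ and the spin. By irreducibility $M^2$ is a scalar. It is negative, because local faithfulness gives $E(\{0\})=0$.

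Conversely, an irreducible $U$ with $M^2=-\kappa^2I$ is locally faithful, as in the proof of (e), so it defines a RES \cite[Remark 5.8(e)]{MO1}. Its type is given by (d).
\end{proof}

\begin{corollary}\label{corquat}
Let $U$ be an irreducible strongly continuous unitary representation of $\cP$ on a quaternionic Hilbert space $\sK$. Let $\gD$ be the algebra of bounded quaternionic-linear operators commuting with $U$, and define $\Pi$ on the underlying real space. If $\Pi=I$, then $\gD\cong\bC$. If $\Pi=0$, then $\gD\cong\bH$ for integer spin and $\gD=\bR I$ for half-integer spin. In the last case $U$ generates all of $\gB(\sK)$, and no reduction to a complex theory exists.
\end{corollary}
\begin{proof}
The selfadjoint elements of $\gD$ are real scalars. So $\gD$ is a real Banach division algebra, hence $\bC$, $\bH$ or $\bR$. The commutant $\gR_U'$ in the real space contains the multiplications by quaternions, and their centralizer in it is $\gD$. Thus $\gR_U'\cong\bH\otimes_\bR\gD$, which is $M_2(\bC)$, $M_4(\bR)$ or $\bH$, respectively. A minimal projector of $\gR_U'$ gives an irreducible real subrepresentation with commutant $\bC$, $\bR$ or $\bH$, respectively. Since $\Pi$ and $U_{-1}$ are scalars, Theorem \ref{main1}(d) concludes the proof.
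\end{proof}

\noindent By Theorem \ref{main1}(e) the last case occurs. The conjecture of \cite{Ga} therefore needs a condition excluding tachyons, even for elementary relativistic systems.

\section{Beyond elementary systems: The complex structure from locality}\label{seclocal}

\subsection{Real local systems}
\begin{definition}\label{deflocal}
A {\bf real local system} consists of a strongly continuous unitary representation $U$ of $\bR^4$ on a real Hilbert space $\sH$, and of a von Neumann algebra $\gA(\cO)$ on $\sH$ for each open double cone $\cO$. With $\alpha_x(A):=U(x)AU(-x)$, we require:

(i) $\gA(\cO_1)\subset\gA(\cO_2)$ if $\cO_1\subset\cO_2$;

(ii) $\gA(\cO_1)\subset\gA(\cO_2)'$ if $\cO_1$ and $\cO_2$ are spacelike separated;

(iii) $\alpha_x(\gA(\cO))=\gA(\cO+x)$.

\noindent The von Neumann algebra generated by all $\gA(\cO)$ is denoted by $\gR$. The system is {\bf Poincar\'e covariant} if $U$ extends to a strongly continuous unitary representation of $\cP$ with $U_g\gA(\cO)U_g^{-1}=\gA(g\cO)$.
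\end{definition}

An operator $A$ in some $\gA(\cO)$ is {\bf regular} if $x\mapsto\alpha_x(A)$ is norm continuous. The regular operators form a $^*$-algebra $\Areg$. It is strongly dense in $\gR$, because $\int f(x)\alpha_x(A)dx$ is regular for every local $A$ and every real $f\in C_0^\infty(\bR^4)$.

We write $x\to\infty$ for $|{\bf x}|-|x_0|\to+\infty$. This means that $x$ is eventually spacelike to any given bounded set, a Poincar\'e invariant notion.

\begin{definition}\label{definf}
The {\bf classical subspace} of a real local system is
$$\Hcl:=\{\psi\in\sH\:|\:\alpha_x([A,B])\psi\to0\mbox{ as }x\to\infty\mbox{, for all }A,B\in\Areg\}\:.$$
The system is {\bf quantum at infinity} if $\Hcl=\{0\}$, and {\bf classical at infinity} if $\Hcl=\sH$.
\end{definition}

\begin{proposition}\label{propcl}
{\bf (a)} The projector onto $\Hcl$ lies in $\gZ_\gR$ and commutes with $U$. The restricted systems on $\Hcl^\perp$ and $\Hcl$ are quantum and classical at infinity, respectively.

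\noindent{\bf (b)} If the translation invariant vectors form a cyclic set for $\gR$, then $\gR$ is commutative on $\Hcl$.
\end{proposition}
\begin{proof}
(a) $\Hcl$ is closed and invariant under $\gR'$. It is invariant under the local operators by locality, and under $U$ by covariance. This proves the first claim.

Restrictions of regular operators are regular, so the system on $\Hcl^\perp$ is quantum at infinity. A regular operator of the system on $\Hcl$ is the restriction of a local operator. Smearing the latter shows that it is a norm limit of restrictions of elements of $\Areg$. So that system is classical at infinity.

(b) By (a), the invariant vectors $\Omega\in\Hcl$ form a cyclic set in $\Hcl$. For $A,B\in\Areg$ the norm $\|\alpha_x([A,B])\Omega\|$ does not depend on $x$, so $[A,B]\Omega=0$. For $D\in\Areg$ we get $[A,B]D\Omega=[A,BD]\Omega-B[A,D]\Omega=0$. The density of $\Areg$ gives the claim.
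\end{proof}

\noindent Thus a vacuum theory is quantum at infinity as soon as $\gR$ has no commutative direct summand. So is any system whose vector states tend at spacelike infinity to a non-commutative vacuum, and any system in which two regular operators have an invertible commutator.

\subsection{Emergence of a central complex structure}
\begin{theorem}\label{main2}
Let a real local system be quantum at infinity. The following statements hold.

\noindent{\bf (a)} If $\sigma(M^2)$ does not contain the whole half-line $(-\infty,0]$, then $\gZ_\gR$ contains a complex structure commuting with the translations. It is enough that $S$ contain no spacelike or lightlike affine hyperplane.

\noindent{\bf (b)} These conditions are equivalent.

(i) $M^2$ is bounded below.

(ii) $M^2\geq0$.

(iii) There is a complex structure $J\in\gR'$ with positive energy.

\noindent If they hold, then $J$ is unique, $J\in\gZ_\gR$ and $\tilde P_0=J|\tilde P_0|$. If the system is Poincar\'e covariant, $J$ commutes with every $U_g$.

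\noindent{\bf (c)} Suppose that the system is Poincar\'e covariant and that $0,I$ are the only projectors in $\gZ_\gR$. Then (i)--(iii) are also equivalent to

(iv) $\sigma(M^2)\neq\bR$.

\noindent{\bf (d)} If $\gR$ is irreducible and the hypothesis of (a) holds, then $\gR=\gB(\sH_J)$ for a complex structure $J$, which is up to sign the only one commuting with $\gR$.
\end{theorem}

The idea is that momentum which can be created arbitrarily far away can be added to any state. We first set up the tools, and assume throughout that the system is quantum at infinity.

Put $\gM:=\gR+i\gR$ and let $\gZ$ be its center. Put $\gC_0:=\Areg+i\Areg$ and let $\gC$ be its norm closure. For $A\in\gC$ and a Schwartz function $f$, define
$$A_f:=\int f(x)\alpha_x(A)\,dx\in\gC\:,\qquad \hat f(q):=\int f(x)e^{iq\cdot x}dx\:.$$
We use the standard momentum transfer relation \cite{Ar}: if $N_1$ and $\supp\hat f$ are compact, then
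\begin{equation}\label{transfer}
A_f\,E(N_1)\sH_\bC\subset E(N_1+\supp\hat f)\sH_\bC\:.
\end{equation}

Let $\omega$ be a state on $\gC$. We call it {\bf commutative} if $\omega([A,B]^*[A,B])=0$ for all $A,B\in\gC_0$. Its {\bf spectrum} $\Sigma_\omega$ is the closed set of points $q$ such that every neighborhood of $q$ contains $\supp\hat f$ for some $f$ and $A\in\gC$ with $\omega(A_f^*A_f)>0$. For $A,D\in\gC$, the Cauchy--Schwarz inequality shows that the bounded continuous function
\begin{equation}\label{hfun}
h(x):=\omega(D\alpha_x(A))
\end{equation}
has the form $\int e^{iq\cdot x}\tilde h(q)dq$, with a distribution $\tilde h$ supported in $\Sigma_\omega$.

\begin{lemma}\label{lemcomm}
Let $e$ be spacelike. Each of the following conditions implies that $\omega$ is commutative.

\noindent{\bf (a)} $\omega\big((\alpha_e(A)-A)^*(\alpha_e(A)-A)\big)=0$ for all $A\in\gC_0$.

\noindent{\bf (b)} $q\cdot e\in2\pi\bZ$ for all $q\in\Sigma_\omega$.
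\end{lemma}
\begin{proof}
(a) Write $\equiv$ for equality modulo the left ideal $\{X\:|\:\omega(X^*X)=0\}$. By iteration, $\alpha_{ne}(A)\equiv A$ for all $A\in\gC_0$ and all positive integers $n$. Given $A,B\in\gC_0$, choose $n$ so large that $\alpha_{ne}(A)$ commutes with $B$. Then
$$AB\equiv\alpha_{ne}(A)\alpha_{ne}(B)\equiv\alpha_{ne}(A)B=B\alpha_{ne}(A)\equiv BA\:.$$

(b) The function $h$ in (\ref{hfun}) is bounded, so $\tilde h$ has some finite order $k$. The function $(e^{iq\cdot e}-1)^{k+1}$ vanishes on $\supp\tilde h$ with all derivatives of order at most $k$, hence it annihilates $\tilde h$. Thus $n\mapsto h(ne)$ is a polynomial. Being bounded, it is constant. So $\omega(D(\alpha_e(A)-A))=0$ for all $D$, and (a) applies.
\end{proof}

\noindent For a momentum $q$ we write $q_\pm:=q_0\pm q_1$ and $q_\perp:=(q_2,q_3)$.

\begin{lemma}\label{lemcone}
If $\omega$ is not commutative and $\Sigma_\omega\subset V_+$, then for every $\epsilon>0$ the set $\{q_\perp\:|\:q\in\Sigma_\omega,\ q_-<\epsilon\}$ is unbounded.
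\end{lemma}

\noindent This lemma is proved in Appendix \ref{app}.

For a Borel set $\Delta$, let $c(\Delta)$ be the smallest projector of $\gZ$ above $E(\Delta)$. It commutes with the translations, because $\alpha_x$ preserves $\gZ$ and fixes $E(\Delta)$. The map $c$ sends countable unions to suprema, and $\gamma(c(\Delta))=c(-\Delta)$. For a character $\chi$ of the commutative $C^*$-algebra $\gZ$, define the closed set
$$S_\chi:=\{p\:|\:\chi(c(N))=1\mbox{ for every open }N\ni p\}\subset S\:.$$
A finite covering argument shows that
\begin{equation}\label{meets}
\mbox{$S_\chi$ meets every compact set $\Delta$ with $\chi(c(\Delta))=1$.}
\end{equation}

\begin{lemma}\label{lemadd}
For every nonzero projector $z\in\gZ$ there are a character $\chi$ of $\gZ$ and a non-commutative state $\omega$ on $\gC$ such that
$$\chi(z)=1\:,\qquad S_\chi\neq\emptyset\:,\qquad S_\chi+\Sigma_\omega\subset S_\chi\:.$$
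\end{lemma}
\begin{proof}
Choose a compact $\Delta$ with $zc(\Delta)\neq0$, and a vector $\phi\neq0$ in the range of $zc(\Delta)$. The real and imaginary parts of $\phi$ do not both lie in $\Hcl=\{0\}$. So there are $A,B\in\Areg$ and a sequence $x_n\to\infty$ with $\inf_n\|\alpha_{x_n}([A,B])\phi\|>0$.

For $X\in\gC$, let $\cE(X)$ be the weak limit of $\alpha_{x_n}(X)$ along a fixed free ultrafilter. The map $\cE$ is linear, positive and unital. By locality it takes values in $\gZ$. The element $zc(\Delta)\cE([A,B]^*[A,B])$ of $\gZ$ is nonzero, so some character $\chi$ does not vanish on it. Then $\chi(z)=1$, the set $S_\chi$ is nonempty by (\ref{meets}), and the state $\omega:=\chi\circ\cE$ is not commutative.

Let $p\in S_\chi$, $q\in\Sigma_\omega$, and let $N\ni p+q$ be open. Choose compact neighborhoods $N_1$ of $p$ and $N_2$ of $q$ with $N_1+N_2\subset N$. Choose $X=D_f$, with $D\in\gC$ and $\supp\hat f\subset N_2$, such that $\omega(X^*X)>0$. Put $z':=I-c(N)$.

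Since $z'E(N)=0$, relation (\ref{transfer}) gives $z'\alpha_x(X)E(N_1)=0$ for all $x$. As $z'$ is central, $z'\alpha_x(X^*X)E(N_1)=0$, and in the limit $z'\cE(X^*X)E(N_1)=0$. The projector onto the kernel of $z'\cE(X^*X)$ lies in $\gZ$, so
$$z'\,\cE(X^*X)\,c(N_1)=0\:.$$
Now apply $\chi$. Since $\chi(c(N_1))=1$ and $\omega(X^*X)>0$, we get $\chi(z')=0$. Thus $\chi(c(N))=1$, and $p+q\in S_\chi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
{\bf (a)} Consider a hyperplane $p+n^\perp$, where $n\neq0$ is not spacelike. It contains a multiple of $(1,0,0,0)$ and a spacelike line. So the Minkowski square takes on it every value in $(-\infty,0]$. It is therefore enough to assume that $S$ contains no such hyperplane.

By Zorn's lemma there is a maximal projector $P$ among the translation invariant projectors of $\gZ$ with $P\gamma(P)=0$. If $P+\gamma(P)=I$, Lemma \ref{lemJ} gives the claim. Suppose instead that $z:=I-P-\gamma(P)\neq0$, and take $\chi,\omega$ from Lemma \ref{lemadd}.

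If $S_\chi\neq-S_\chi$, there is an open set $N$ with $\chi(c(N))=1$ and $\chi(c(-N))=0$. The projector $P':=zc(N)(I-c(-N))$ is translation invariant, and it is nonzero because $\chi(P')=1$. Since $P'\gamma(P')=0$ and $\gamma(z)=z$, the sum $P+P'$ contradicts maximality. Hence $S_\chi=-S_\chi$.

It follows that $S_\chi\pm q\subset S_\chi$ for $q\in\Sigma_\omega$. So $\Sigma_\omega$ lies in the closed subgroup $\Gamma:=\{q\:|\:S_\chi+q=S_\chi\}$. By Lemma \ref{lemcomm}(b), its annihilator
$$\Gamma^\circ:=\{e\:|\:q\cdot e\in2\pi\bZ\mbox{ for all }q\in\Gamma\}$$
contains no spacelike vector. Two linearly independent vectors have a nonzero real combination with zero time component. They therefore have a spacelike rational combination, and so a spacelike integer one. Thus $\Gamma^\circ\subset\bR n$ for some $n\neq0$ that is not spacelike. By Pontryagin duality $\Gamma=\Gamma^{\circ\circ}\supset n^\perp$. Then $p+n^\perp\subset S_\chi\subset S$ for any $p\in S_\chi$, a contradiction.

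{\bf (b)} Condition (iii) gives $S\subset V_+\cup V_-$, hence (ii), and (ii) implies (i). We assume (i) and proceed in three parts.

{\em First part}. Let $\chi,\omega$ be as in Lemma \ref{lemadd}. We show that $\Sigma_\omega\subset V_+$ or $\Sigma_\omega\subset V_-$.

Take $p\in S_\chi$ and $q,q'\in\Sigma_\omega$. Then $p+k(aq+bq')\in S$ for all integers $a,b,k\geq0$. Letting $k$ grow, (i) shows that $aq+bq'$ is not spacelike. By homogeneity and continuity this holds for all real $a,b\geq0$. In particular $\Sigma_\omega\subset V_+\cup V_-$.

Suppose that $\Sigma_\omega$ contains nonzero vectors $q\in V_+$ and $q'\in V_-$. Their positive combination with zero time component is not spacelike, so it vanishes. Every such pair is therefore collinear, and $\Sigma_\omega\subset\bR q$. There is a nonzero spatial vector $e$ with $q\cdot e=0$, and this contradicts Lemma \ref{lemcomm}(b).

{\em Second part}. We show that $S_\chi$ lies in the same cone as $\Sigma_\omega$. After the reflection $x\mapsto-x$ if necessary, we may assume $\Sigma_\omega\subset V_+$.

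Let $p\in S_\chi\setminus V_+$, and rotate the spatial axes so that $p_1=|{\bf p}|$. Then $p_-<0$. By Lemma \ref{lemcone} there are $q\in\Sigma_\omega$ with $0\leq q_-<-p_-$ and $|q_\perp|$ arbitrarily large. The points $r:=p+q\in S$ satisfy $p_-\leq r_-<0$ and $r_+\geq p_+$, so
$$r\cdot r=r_+r_--|r_\perp|^2\leq|p_+p_-|-|q_\perp|^2\:.$$
The right-hand side is unbounded below, against (i).

{\em Third part}. We first observe:
\begin{equation}\label{nofix}
\mbox{a projector $Q\in\gM'$ with $Q\leq E(\{0\})$ is zero.}
\end{equation}
Indeed, the range of $Q$ is invariant under $\gM$ and pointwise fixed by $U$. On it, each $A\in\gC_0$ agrees with all its translates. By locality $\gC_0$ is commutative there, so the range lies in $\Hcl+i\Hcl=\{0\}$.

Define $P_\pm:=I-c(\bR^4\setminus V_\pm)\in\gZ$. Then $P_\pm\leq E(V_\pm)$ and $\gamma(P_+)=P_-$, and (\ref{nofix}) gives $P_+P_-=0$. If $(I-P_+)(I-P_-)\neq0$, there are compact sets $\Delta_\pm\subset\bR^4\setminus V_\pm$ with $z:=c(\Delta_+)c(\Delta_-)\neq0$. Apply Lemma \ref{lemadd} to $z$. By (\ref{meets}), $S_\chi$ meets both $\Delta_+$ and $\Delta_-$, against the first two parts. Hence $P_++P_-=I$, and
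$$J:=i(P_+-P_-)\in\gZ_\gR$$
is a complex structure with positive energy. This proves (iii), and also $\tilde P_0=J|\tilde P_0|$.

Let $P'$ be the projector of any complex structure as in (iii). Then $P'P_-$ is a projector of $\gM'$ below $E(\{0\})$, so $P'\leq P_+$ by (\ref{nofix}). Applying $\gamma$ gives $I-P'\leq I-P_+$, so $P'=P_+$. This is uniqueness. In the Poincar\'e covariant case $U_gJU_g^{-1}$ also satisfies (iii), and so it equals $J$.

{\bf (c)} Clearly (ii) implies (iv). For the converse, note that the selfadjoint elements of $\gZ_\gR$ are scalars. In particular so is the product of any two anti selfadjoint elements. Thus $\gZ$ has dimension at most $2$. The connected group $\cP$ permutes its minimal projectors continuously, so it fixes them. Consequently $c(\Lambda\Delta)=c(\Delta)$ for every proper orthochronous Lorentz transformation $\Lambda$, and each $S_\chi$ is Lorentz invariant.

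Suppose that (ii) fails. Then $c(\Delta)\neq0$ for a compact set $\Delta$ of spacelike vectors. Lemma \ref{lemadd} with $z=c(\Delta)$, together with (\ref{meets}), gives $\chi,\omega$ and a spacelike $p\in S_\chi$. By Lemma \ref{lemcomm}(b) there is $q\neq0$ in $\Sigma_\omega$. For every $\Lambda$ we have $\Lambda p+q\in S$, and
$$(\Lambda p+q)\cdot(\Lambda p+q)=p\cdot p+q\cdot q+2(\Lambda p)\cdot q\:.$$
The orbit of $p$ is a connected one-sheeted hyperboloid. A nonzero linear function is unbounded on it in both directions, so it takes every real value. Hence $\sigma(M^2)=\bR$.

{\bf (d)} By (a), the center of $\gR$ contains a complex structure. Apply Theorem \ref{three}.
\end{proof}

\noindent Proposition \ref{propcl} now gives a statement with no hypothesis at infinity.

\begin{corollary}\label{corsplit}
Every real local system with $M^2$ bounded below is the direct sum of a complex local theory with spectrum in $V_+$ and of a system that is classical at infinity. If the translation invariant vectors form a cyclic set, the second summand is commutative.
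\end{corollary}

\begin{remark}
{\bf (1)} Parts (a) and (b) of Theorem \ref{main2} put no restriction on $\gR'$. They cover superselection sectors and non-Abelian internal symmetry groups, which lie outside the setting of \cite{MO1}.

\noindent{\bf (2)} Since $J$ belongs to $\gR$, the theorem applies to nets on a quaternionic Hilbert space $\sK$ and reduces them to $\sK^+$. This proves the conjecture of \cite{Ga} for local systems that are quantum at infinity and satisfy the hypothesis of (a).

\noindent{\bf (3)} The proofs in this section work in any spacetime dimension $d\geq3$.
\end{remark}

\subsection{Sharpness of the hypotheses}
In each of the following examples $\gR=\gB(\sH)$, so no complex structure commutes with the observables.

\medskip
\noindent{\bf Example 1} (a static theory). Let $\sH$ be the real symmetric Fock space over $L^2(\bR^3;\bR)$. Let $U(x)$ be the second quantization of the translation by ${\bf x}$. Let $\gA(\cO)$ be the full operator algebra of the tensor factor belonging to the spatial projection of $\cO$. Spacelike separated regions have disjoint projections, so this is a real local system. The Fock vacuum is cyclic, so the system is quantum at infinity. Here $S=\{p_0=0\}$ and $\sigma(M^2)=(-\infty,0]$. Hence the half-line in (a) cannot be replaced by a larger set, and Poincar\'e covariance cannot be dropped in (c).

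\medskip
\noindent{\bf Example 2} (a doubled theory). Take the usual free scalar field in its vacuum representation on a complex space $\sK$. Let $\sH$ be the real space of selfadjoint Hilbert--Schmidt operators on $\sK$, with $\cP$ acting by conjugation. On $\sH_\bC$, the left and right multiplications by the observables in $\cO$ generate a $\gamma$-invariant von Neumann algebra. Let $\gA(\cO)$ consist of its real elements. The system is Poincar\'e covariant, and the projector onto the vacuum of $\sK$ is a cyclic invariant vector. By (c) it has $\sigma(M^2)=\bR$. So condition (iv) is not automatic.

\medskip
\noindent{\bf Example 3} (one Majorana particle). Let $\sH$ be the space of real solutions of the Dirac equation of mass $m>0$ in a Majorana representation, with Cauchy data in $L^2(\bR^3;\bR^4)$. Let $\sH(\cO)$ be the closure of the image, under the causal propagator, of the test spinors supported in $\cO$. This causal localization is well known, see \cite{Pe,Ca}. The subspaces $\sH(\cO)$ are covariant and have dense union. For spacelike separated regions they are orthogonal, by finite propagation speed. Thus
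$$\gA(\cO):=\bR I+\gB(\sH(\cO))$$
defines a Poincar\'e covariant real local system, where operators on $\sH(\cO)$ are extended by zero. It has $M^2=m^2I$, so the complex structure $J_U$ of Theorem \ref{main1} exists. But $J_U$ does not commute with the local observables. The hypothesis at infinity therefore cannot be removed from Theorem \ref{main2}.

\section{Conclusions}\label{secconcl}
When the observables are generated by the Poincar\'e group, Theorem \ref{main1} is a complete answer: a central complex structure exists exactly on the part with nonzero timelike or lightlike momentum. Elsewhere, an irreducible system is real or quaternionic according to its spin. When the observables form an irreducible Poincar\'e covariant local net that is quantum at infinity, Theorem \ref{main2} leaves two possibilities. Either the squared mass fills the real line, or the theory is a standard complex one with positive energy.

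The unrestricted statement that every local theory without tachyons is complex is false, by Example 3. Corollary \ref{corsplit} confines the exceptions to systems that are classical at infinity. With a cyclic vacuum these are commutative. We have not classified them in the absence of a vacuum, and we do not know whether the irreducible ones are all one-particle theories like Example 3.

\appendix
\section{Proofs of two technical results}\label{app}

\begin{proof}[Proof of Proposition \ref{propT}]
The spectral projectors of $\{0\}$ and of the spacelike region commute with $\rho$. We may therefore treat the two cases separately.

{\em First part: an extension principle}. Let $\pi$ be a unitary representation of a group $G$, and $\theta$ an automorphism of $G$ with $\theta^2={\rm id}$. Let $\tau_0$ be an antiunitary operator on a closed subspace $\sF$, with $\tau_0^2=\pm I$ and
\begin{equation}\label{ext}
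(\tau_0u|\pi(\theta g)\tau_0v)=\overline{(u|\pi(g)v)}\qquad\mbox{for }u,v\in\sF,\ g\in G\:.
\end{equation}
Then the map $\sum_k\pi(g_k)v_k\mapsto\sum_k\pi(\theta g_k)\tau_0v_k$ preserves norms. It defines an antiunitary $\tau$ on the closed span of $\pi(G)\sF$. We have $\tau\pi(g)=\pi(\theta g)\tau$, and $\tau^2=\pm I$ with the same sign as $\tau_0^2$.

Every element of $SL(2,\bC)$, respectively $SL(2,\bR)$, is a product $k_1ak_2$. Here $k_1,k_2\in SU(2)$, respectively $SO(2)$, and $a={\rm diag}(r,r^{-1})$ with $r>0$. The matrix $w_0:=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)\in SO(2)$ satisfies $w_0aw_0^{-1}=a^{-1}$.

{\em Second part: zero momentum}. Here $\rho$ is a representation of $SL(2,\bC)$. By Zorn's lemma it is an orthogonal sum of subrepresentations, each generated by one irreducible $SU(2)$-subspace $\sF$. It suffices to treat one of them.

Let $j$ be the spin of $\sF$ and $v_{-j},\dots,v_j$ its weight basis. There is an antiunitary $\tau_0$ on $\sF$ commuting with $SU(2)$, with $\tau_0^2=(-1)^{2j}I=\rho(-1)|_\sF$. Both $\tau_0$ and $\rho(w_0)$ send $v_m$ to a multiple of $v_{-m}$.

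Let $\Phi(g)$ be the compression of $\rho(g)$ to $\sF$. The operator $\Phi(a)$ commutes with the diagonal subgroup of $SU(2)$, so $\Phi(a)v_m=\varphi_mv_m$ for some numbers $\varphi_m$. The identity
$$\Phi(a)^*=\Phi(a^{-1})=\rho(w_0)\Phi(a)\rho(w_0)^{-1}$$
gives $\overline{\varphi_m}=\varphi_{-m}$. Hence $\tau_0$ commutes with $\Phi(a)$, and so with every $\Phi(k_1ak_2)=\rho(k_1)\Phi(a)\rho(k_2)$. This is (\ref{ext}) with $\theta={\rm id}$, and the resulting $\tau$ is the required $T$.

{\em Third part: the induced form for spacelike momentum}. Identify momenta with Hermitian $2\times2$ matrices, on which $G:=SL(2,\bC)$ acts by $p\mapsto gpg^*$. Let $n$ be the unit spacelike vector given by the Pauli matrix $\sigma_2$. Since $g\sigma_2g^T=\sigma_2$ for all $g\in G$, the stabilizer of $n$ is $L:=SL(2,\bR)$. Thus $\{p\cdot p=-1\}=G/L$.

The image of the spectral measure under $p\mapsto p/\sqrt{-p\cdot p}$ is a system of imprimitivity on $G/L$. By Mackey's theorem \cite[Ch.\ 6]{Fo}, this system is induced from a unitary representation $\pi$ of $L$ on a space $\sK$. Moreover, the operators commuting with the system are the pointwise actions of the operators commuting with $\pi$. We apply the last fact to the spectral projectors of $\sqrt{-M^2}$, and obtain a positive selfadjoint operator $\kappa$ on $\sK$ commuting with $\pi$.

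So $\rho$ acts on the functions $f:G\to\sK$ that satisfy $f(gl)=\pi(l)^{-1}f(g)$ for $l\in L$ and are square integrable for the invariant measure of $G/L$. The action is
\begin{equation}\label{induced}
(\rho(g')f)(g)=f(g'^{-1}g)\:,\qquad(\rho(x)f)(g)=e^{i((gn)\cdot x)\kappa}f(g)\:.
\end{equation}

{\em Fourth part: a conjugation for the little group}. The element $w:={\rm diag}(i,-i)\in G$ sends $n$ to $-n$ and satisfies $w^2=-1$. Conjugation by $w$ is an involutive automorphism of $L$. It inverts the elements of $SO(2)$ and fixes each $a$. On $L\times\bR$ define
$$\tilde\pi(l,t):=\pi(l)e^{it\kappa}\:,\qquad\theta(l,t):=(w^{-1}lw,-t)\:.$$
By Zorn's lemma, $\tilde\pi$ is an orthogonal sum of subrepresentations, each generated by one eigenvector $v$ of $SO(2)$. Since $v$ is an eigenvector of $\pi(w_0)$,
$$\overline{(v|\pi(a)e^{it\kappa}v)}=(v|\pi(w_0aw_0^{-1})e^{-it\kappa}v)=(v|\pi(a)e^{-it\kappa}v)\:.$$
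For $l=k_1ak_2$ we have $w^{-1}lw=k_1^{-1}ak_2^{-1}$, so the phases contributed by $k_1,k_2$ are conjugated as well. Thus (\ref{ext}) holds for $\tilde\pi$, with $\sF=\bC v$ and $\tau_0(\lambda v)=\bar\lambda v$. Summing over the subrepresentations, we get an antiunitary $\tau$ on $\sK$ with
$$\tau^2=I\:,\qquad\tau\pi(w^{-1}lw)=\pi(l)\tau\:,\qquad\tau e^{-it\kappa}=e^{it\kappa}\tau\:.$$

{\em Fifth part: the operator $T$}. Define $(Tf)(g):=\tau f(gw)$. For $l\in L$,
$$(Tf)(gl)=\tau\pi(w^{-1}lw)^{-1}f(gw)=\pi(l)^{-1}(Tf)(g)\:.$$
Right multiplication by $w$ acts on $G/L$ as $p\mapsto-p$, which preserves the measure. So $T$ is an antilinear isometry of the representation space. It clearly commutes with $\rho(G)$. Since $gwn=-gn$,
$$(T\rho(x)f)(g)=\tau e^{-i((gn)\cdot x)\kappa}f(gw)=(\rho(x)Tf)(g)\:.$$
Finally $(T^2f)(g)=f(gw^2)=(\rho(-1)f)(g)$. In particular $T$ is surjective.
\end{proof}

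\begin{proof}[Proof of Lemma \ref{lemcone}]
Suppose that for some $\epsilon,b>0$, every $q\in\Sigma_\omega$ with $|q_\perp|>b$ has $q_-\geq\epsilon$. We prove that $\omega$ is commutative.

For selfadjoint $A\in\gC$, the function $x\mapsto\omega(\alpha_x(A))$ is real. Its Fourier transform thus has symmetric support, contained in $V_+$ and hence in $\{0\}$. Being bounded, the function is constant. So $\omega$ is translation invariant.

Fix a selfadjoint $A\in\gC_0$. By Bochner's theorem,
$$W(x):=\omega(A\alpha_x(A))=\int e^{iq\cdot x}d\mu(q)\:,$$
where $\mu$ is a finite positive measure supported in $\Sigma_\omega$. By locality there is $R>0$ such that $W(x)$ is real whenever $|{\bf x}|-|x_0|>2R$. This covers $x=(s-t,s+t,x_\perp)$ for $s,t>R$ and all $x_\perp\in\bR^2$. For such $x$ we have $q\cdot x=sq_--tq_+-q_\perp\cdot x_\perp$.

Choose an even Schwartz function $\eta\geq0$ on $\bR^2$ whose zero set is exactly the disc $|q_\perp|\leq b$. Its Fourier transform is real. Integrating $W$ against it in $x_\perp$, we find that
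$$F(s,t):=\int\eta(q_\perp)e^{i(sq_--tq_+)}d\mu(q)$$
is real for $s,t>R$.

Fix $t>R$. The function $F(\cdot,t)$ extends continuously to ${\rm Im}\,s\geq0$, holomorphically in the interior. It is bounded there by $F(0,0)e^{-\epsilon\,{\rm Im}\,s}$. By Schwarz reflection it is holomorphic in the half-plane ${\rm Re}\,s>R$, where
$$|F(s,t)|\leq F(0,0)\,e^{-\epsilon|{\rm Im}\,s|}\:.$$
A nonzero bounded holomorphic function $u$ on this half-plane satisfies \cite[Ch.\ III]{Ko}
$$\int_\bR\frac{\log|u(R+1+iy)|}{1+y^2}\,dy>-\infty\:.$$
So $F(\cdot,t)$ vanishes identically, and in particular $F(0,t)=0$ for all $t>R$.

Since $q_+\geq0$ on the support of $\mu$, the function $F(0,\cdot)$ is the continuous boundary value of a function holomorphic in the lower half-plane. It vanishes on a half-line, hence everywhere. Thus $F(0,0)=0$, which means that $\mu$ is supported in $|q_\perp|\leq b$.

It follows that ${\rm Im}\,W(x)$ is real analytic in $x_2$ when the other coordinates are fixed. It vanishes for large $x_2$, so $W$ is real everywhere. Then $\mu$ is symmetric, hence supported in $V_+\cap V_-=\{0\}$, and $W$ is constant. Therefore
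$$\omega\big((\alpha_x(A)-A)^2\big)=2W(0)-2W(x)=0\qquad\mbox{for all }x\:.$$
The selfadjoint elements span $\gC_0$, so Lemma \ref{lemcomm}(a) shows that $\omega$ is commutative.
\end{proof}

\end{document}
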